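\documentclass[12pt]{article}
\usepackage{amssymb}

\begin{document}
\begin{center}
{\large\bf Sinks and sources near elliptic points of reversible maps,\\ without homoclinic tangencies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \em We give a short proof that the symmetric elliptic orbits of a generic smooth or analytic reversible map
are limits of sinks, sources and elliptic orbits. The sinks and sources are found by continuing
a single non-symmetric periodic orbit across a resonance.}\\

Fix an involution $g$ of a surface $M$. A diffeomorphism $f$ of $M$ is {\em reversible} when $fg$ is an involution too,
that is, when $gfg=f^{-1}$. For $g$ of class $C^r$, $r=1,\dots,\infty,\omega$, we write ${\cal R}={\cal R}^r_g$ for the
space of reversible $C^r$-maps. If $r\leq\infty$, it carries the compact-open $C^r$-topology.

If $r=\omega$, we view $M$ as the real part of a closed, conjugation-invariant complex surface $\hat M\subset{\mathbb C}^d$
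(see \cite{Gr}) and fix a neighbourhood $Q\subset\hat M$ of $M$ on which $g$ is a holomorphic involution.
Closeness is measured on compact subsets of $Q$. Thus, a basic neighbourhood of $f$ is given by $\epsilon>0$ and a compact set
$K\subset Q$ to which $f$ continues holomorphically, and consists of the maps which continue to $K$ and are $\epsilon$-close to $f$
there. We comment on this convention at the end of the paper.

A periodic orbit is a {\em sink} or a {\em source} if both its multipliers lie inside or, respectively, outside the unit circle.
It is {\em symmetric} if $g$ maps it to itself. The set of multipliers of a symmetric orbit is invariant under inversion.
So if they are not real, they equal $e^{\pm i\psi}$, and the orbit is called {\em elliptic}. Sinks, sources and
symmetric elliptic orbits all survive small perturbations in $\cal R$ (the continuation of a symmetric elliptic
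orbit is unique, hence symmetric). Our aim is a new proof of the following result of Gonchenko, Lamb, Rios and Turaev \cite{GLRT}.\\

\noindent{\bf Theorem 1.} {\em Let $r=1,\dots,\infty,\omega$. For all $f$ in a countable intersection of open dense subsets of
${\cal R}^r_g$, sinks, sources and other symmetric elliptic orbits accumulate at each point of each symmetric elliptic orbit of $f$.}\\

The proof outlined in \cite{GLRT} passes from a resonance to a homoclinic tangency, then to a symmetric wild hyperbolic set by the theory
of Newhouse and Duarte \cite{N,Du}, then to non-transverse heteroclinic cycles, and finally to sinks and sources by
the bifurcation analysis of \cite{LS,DGGLS}. A second route goes through degenerate resonances \cite{GLRT,GT,G}.
It is short in the smooth case, but the analytic perturbation it needs is left as a conjecture in \cite{GLRT}.

The proof below covers all $r$ and uses no tangencies, wild sets, degenerate resonances or KAM-curves. It rests on the remark that
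a non-symmetric orbit never meets the line of symmetry. While such an orbit is continued in a parameter,
the polar angles of its points therefore change by at most $\pi$. If the sequence of angles is far from symmetric at the start,
the orbit can neither become symmetric nor escape. We find such an orbit on one side of a resonance and see that it cannot
exist on the other side. Somewhere in between it has a multiplier on the unit circle, and there it can be made a sink or a source.

The Baire argument, the reduction to a pendulum and the last perturbation follow \cite{GLRT}; homoclinic orbits near elliptic
points go back to \cite{Z}, and symmetric ones to \cite{De}. The idea of finding attractors by continuing the periodic orbits
of a horseshoe comes from Yorke and Alligood \cite{YA}. Smooth perturbations are replaced by analytic ones in the spirit of \cite{BT}.
From hyperbolic theory we take only two textbook facts (see e.g. \cite{KH}).
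\begin{itemize}
\item Compact pieces of the unstable manifold of a saddle depend $C^1$-continuously on a $C^1$-map, and smoothly on a smooth map.
\item A transverse heteroclinic cycle has the shadowing property: for each $\eta>0$ there is $\eta'>0$ such that every periodic
$\eta'$-pseudo-orbit in the cycle stays $\eta$-close to a true orbit with the same period.
\end{itemize}

Theorem 1 is a consequence of the following perturbation statement.\\

\noindent{\bf Theorem 2.} {\em Let a symmetric elliptic orbit of $f\in\cal R$ have a point $O$ in an open set $U$.
Then every neighbourhood of $f$ in $\cal R$ contains\\
1. a map with two different symmetric elliptic orbits that meet $U$;\\
2. a map with a sink and a source that meet $U$.}\\

Indeed, let $U_i$ run through a countable base of $M$, and let ${\cal E}_i$ be the open set of maps with a symmetric elliptic
orbit meeting $U_i$. For $U=U_i$, each of the two properties in Theorem 2 holds on an open dense subset of ${\cal E}_i$.
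Let ${\cal G}_i$ be the intersection of these two subsets. Then ${\cal G}_i\cup({\cal R}\setminus {\rm cl}\,{\cal E}_i)$ is open and
dense in $\cal R$. If $f$ lies in all these sets, then $f\in{\cal G}_i$ whenever $U_i$ meets a symmetric elliptic orbit of $f$.
This is Theorem 1.

We prepare the proof of Theorem 2 by describing the perturbations. Let $m$ be the period of $O$ and let $gO=f^jO$, $0\leq j<m$. Put
$$T=f^m,\qquad h=gf^j.$$
Both maps fix $O$, and $h^2=id$, $hTh=T^{-1}$. From now on an orbit means an orbit of $T$ near $O$, and it is called symmetric
if it is $h$-invariant; the corresponding orbit of $f$ is then symmetric as well. We keep the letters $O,T,h$ after each perturbation.

For any diffeomorphism $\Phi$ of $M$ the map
$$f_\Phi=\Phi\circ f\circ g\Phi^{-1}g$$
is reversible, since $f_\Phi g$ is conjugate to $fg$. Suppose that $\Phi$ is supported in a small neighbourhood $V$ of $O$.
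During the $m$ iterations that bring $V$ back, $g\Phi^{-1}g$ acts only near $f^jO$, and $\Phi$ acts only at the last step. Hence, in $V$,
\begin{equation}\label{loc}
T_\Phi=\Phi\circ T\circ h\Phi^{-1}h,\qquad h_\Phi=h .
\end{equation}
The same $V$ serves for all maps close to $f$.

Choose a complex coordinate $z$ centred at $O$ in which $DT(O)$ is the multiplication by $\lambda=e^{i\psi}$. The involution
$Dh(O)$ reverses this rotation, so it is a reflection, and we may take it to be the complex conjugation $z\mapsto z^*$.
After replacing $z$ by $(z+h(z)^*)/2$ we have exactly $h(z)=z^*$.

If $r$ is finite, we first make $T$ smooth ($C^\infty$) in this chart. The map $\chi=(id+\sigma Th)/2$ conjugates the involution $Th$
to its linear part $\sigma$. Take $\chi_1$ which is $C^r$-close to $\chi$, smooth near $O$, and equal to $\chi$ at $O$ and outside
a small disc. For $\Phi=\chi_1^{-1}\chi$, formula (\ref{loc}) gives the smooth map $T_\Phi=\chi_1^{-1}\sigma\chi_1h$ near $O$.
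Shrinking $V$, we may thus assume for every $r$ that $T$ and $h$ are smooth in $V$. A family of maps will be called smooth if
the corresponding family $(T,h)$ is smooth there.

We shall have to control four kinds of quantities: the angle $\psi$, coefficients of a normal form, the angle at which an unstable
manifold crosses the line ${\rm Fix}\,h$, and the 1-jet of an iterate of $T$ at a given point. Each such quantity $\alpha$ is {\em regular}:
it is smooth along smooth families, and its variation $\alpha'(X)=\frac{d}{dt}\alpha(f_{\Phi^t})|_{t=0}$ along the flow $\Phi^t$ of
a vector field $X$ is linear in $X$ and continuous in the $C^\infty$-topology. This follows from the implicit function theorem
and the smooth dependence of unstable manifolds on the map.\\

\noindent{\bf Lemma 1.} {\em Let $\alpha$ be a regular quantity with values in ${\mathbb R}^k$, and let its variations along smooth
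fields supported in $V$ span ${\mathbb R}^k$. Then there is a smooth family $f_s\in\cal R$, defined for small $s\in{\mathbb R}^k$, such that
$\alpha(f_s)=\alpha(f)+s$ and $f_s\to f_0=f$ in $\cal R$ as $s\to0$.}\\

{\em Proof.} Take fields $X_1,\dots,X_k$ with independent variations, and let $\Phi$ be the composition of their flows for
the times $t_1,\dots,t_k$. By the inverse function theorem, $s=\alpha(f_\Phi)-\alpha(f)$ can serve as the parameter in place of $t$.
This settles the case $r\leq\infty$.

For $r=\omega$, we first replace the $X_i$ by $C^\infty$-close fields which are holomorphic on $\hat M$, tangent to $M$ and bounded on $M$.
The variations remain independent. The new flows are complete on $M$ and tend to the identity on each compact subset
of $\hat M$ as $t\to0$, so $f_\Phi\to f$ in $\cal R$. Such approximations exist. Indeed, by Cartan's Theorem A, finitely many holomorphic fields
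tangent to $M$ span its tangent planes over any given compact set. Multiply them by $\exp(-E(x_1^2+\dots+x_d^2))$, where $E$ is a real
entire function growing so fast that the products decay on $M$ faster than any power. By the Weierstrass theorem, combinations of these
products with real polynomial coefficients approximate any smooth field on the given compact set. $\;\;\Box$\\

The next two lemmas describe an ordinary non-degenerate resonance.\\

\noindent{\bf Lemma 2.} {\em Every neighbourhood of $f$ contains a smooth family $f_\mu$, defined for small $\mu$, for which,
in suitable polar coordinates, $h$ is the map $\varphi\mapsto-\varphi$ and $T$ is given by
\begin{equation}\label{nf}
\begin{array}{l}
\bar\rho=\rho+A\rho^{q-1}\sin q(\varphi+\mu/2)+O(\rho^q),\\[2pt]
\bar\varphi=\varphi+\psi_0+\mu+\Psi(\rho^2)+O(\rho^{q-2}).
\end{array}
\end{equation}
Here $\psi_0=2\pi p/q$ with $p$ prime to $q$ and $q\geq5$ odd, $\Psi(x)=Bx+\dots$ is a real polynomial depending smoothly on $\mu$, and $A<0<B$.}\\

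The symbol $O(\rho^k)$ in (\ref{nf}) stands for $\rho^k$ times a smooth function of $\rho$, $\varphi$ and the parameters. The proof
gives the same form, with smoothly varying coordinates and coefficients, along any small smooth deformation of $f_\mu$.\\

{\em Proof.} Consider fields which near $O$ equal $iz$, $i|z|^2z$ and $i(z^*)^{q-1}$. They are reversed by $h$, so for their flows
(\ref{loc}) reads $T_{\Phi^t}=\Phi^tT\Phi^t$ near $O$. The first flow adds $2t$ to $\psi$. By Lemma 1 we can therefore make
$\psi$ equal to a number $\psi_0$ of the required kind, as such numbers are dense.

We recall the normal form (cf. \cite{S}) for nearby maps, with $\lambda=e^{i(\psi_0+\mu)}$ and $h(z)=z^*$. Reversibility means that
$T^*\circ T=id$, where $T^*$ has the conjugate Taylor coefficients. A term $cz^a(z^*)^b$ of $T$ is resonant if $a-b\equiv1$ modulo $q$.
If this term is not resonant and all terms of lower degree are, then the identity $T^*\circ T=id$ gives
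\begin{equation}\label{co}
\lambda^{-1}c+\lambda^{a-b}c^*=0 .
\end{equation}
So $\gamma=c/(\lambda-\lambda^{a-b})$ is real, and the change $z\mapsto z+\gamma z^a(z^*)^b$, which removes the term, commutes with $h$.
In degrees below $q$ this leaves only the terms $z|z|^{2k}$ and $(z^*)^{q-1}$. The coefficient of the last one also obeys (\ref{co}).
Up to $O(|z|^q)$, the others act on $|z|$ as an involution tangent to the identity, that is, trivially. Thus
$$T(z)=\lambda ze^{i\Psi(|z|^2)}+iA\lambda e^{-iq\mu/2}(z^*)^{q-1}+O(|z|^q)$$
with real $\Psi$ and $A$, which is (\ref{nf}) for $z=\rho e^{i\varphi}$.

This procedure is smooth in parameters and does not alter a map which is already in normal form, such as $\Phi^tT\Phi^t$.
At $\mu=0$, the variations of $(\mu,B,A)$ along our three fields therefore form a triangular matrix with diagonal $(2,2,2)$.
By Lemma 1 we can fix non-zero values of $A$ and $B$ and keep $\mu$ as a free parameter. The change $z\mapsto z^*$ reverses the sign of $B$
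(and those of $p$, $\mu$ and $A$), while $z\mapsto-z$ reverses only that of $A$. So we may assume $A<0<B$. $\;\;\Box$\\

\noindent{\bf Lemma 3.} {\em For small $\mu<0$ the map $T$ has a symmetric elliptic orbit and a saddle orbit
$\{P_i\}$, $i\in{\mathbb Z}/q{\mathbb Z}$, both of period $q$. An arbitrarily short smooth path in $\cal R$ leads from $f_\mu$ to a map for which
each $W^u(P_i)$ meets $W^s(P_{i+1})$ transversely at a point $x_i$. The resulting heteroclinic cycle of $F=T^q$ is $T$-invariant
and makes one positive turn around $O$. All these orbits lie within $O(|\mu|^{1/2})$ of $O$.}\\

{\em Proof.} Define $\varepsilon\sim\sqrt{-\mu/B}$ by $\mu+\Psi(\varepsilon^2)=0$, and put $\rho=\varepsilon+\varepsilon^{q/2-1}u$ and
$\tau=q\varepsilon^{q/2}$. As $q\geq5$, substitution in (\ref{nf}) gives $F=id+\tau(v+o(1))$ as $\mu\to0$, in $C^1$ on compact subsets of the
$(\varphi,u)$-cylinder. Here $v$ is the pendulum field
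$$\dot\varphi=2Bu,\qquad \dot u=A\sin q\varphi .$$
So $F$ has exactly one fixed point near each equilibrium of $v$. Its multipliers are $1+\tau(\nu+o(1))$, where $\nu$ runs through the
eigenvalues of the equilibrium. By uniqueness, $T$ and $h$ permute these points in the same way as $\varphi\mapsto\varphi+\psi_0$ and
$\varphi\mapsto-\varphi$ permute the equilibria. Hence the centres give a symmetric elliptic orbit, and the saddles
$\varphi=(2i-1)\pi/q$ give a saddle orbit $\{P_i\}$ with $hP_0=P_1$.

By the convergence of Euler's method, $F^{[t/\tau]}$ tends in $C^1$ to the time-$t$ map of $v$, uniformly for bounded $t$. Thus a piece of
$W^u(P_0)$ follows the upper separatrix of the pendulum and crosses the line $\varphi=0$ transversely at a point $x_0$.
Its mirror image $W^s(P_1)=hW^u(P_0)$ also passes through $x_0$. The two curves are transverse unless they are perpendicular to the line.

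In that case, let $\Phi^t$ be supported near $x_0$ and rotate a small disc about $x_0$. The points $T^{-k}x_0$, $k\geq1$, stay away from
the support. By (\ref{loc}), the germ of $W^u(P_0)$ at $x_0$ is just rotated by $\Phi^t$. So the crossing angle has a non-zero variation,
and Lemma 1 gives the required path. The other points $x_i$ are $Tx_0,\dots,T^{q-1}x_0$, suitably numbered. $\;\;\Box$\\

We come to the main step. Regard (\ref{nf}) as a map with $\rho\geq0$ and $\varphi\in\mathbb R$, so that an orbit has a sequence of real angles
$\varphi_k$, $k\in\mathbb Z$. We work in a disc so small that $|\bar\varphi-\varphi-\psi_0|<1$. For a symmetric orbit there is an integer $l$ such that
\begin{equation}\label{sym}
\varphi_k+\varphi_{l-k}\quad\mbox{does not depend on }k .
\end{equation}
Indeed, if $h$ takes the point number $0$ to the point number $l$, then these sums lie in $2\pi\mathbb Z$, and consecutive ones differ by
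less than $2$. Property (\ref{sym}) also holds on the line $\rho=0$, where the map is a translation.

Call an orbit {\em lopsided} if there are no $l\in\mathbb Z$ and $c\in\mathbb R$ such that $|\varphi_k+\varphi_{l-k}-c|\leq2\pi$ for all $k$.
If each angle of a lopsided orbit is changed by at most $\pi$, the new sequence cannot satisfy (\ref{sym}).\\

\noindent{\bf Lemma 4.} {\em Every neighbourhood of the cycle of Lemma 3 contains lopsided periodic orbits whose rotation number
$\lim\varphi_k/k$ is arbitrarily close to $\psi_0$.}\\

{\em Proof.} Let an {\em $n$-lap} consist of the strings $F^{-n}x_i,\dots,F^{n-1}x_i$ for $i=0,\dots,q-1$, taken in this order.
Form a periodic pseudo-orbit of $F$ from $L$ copies of the $n$-lap, then $L$ copies of the $2n$-lap, then $L$ copies of the $3n$-lap.
Its jumps tend to zero as $n\to\infty$. So for a fixed large $n$ and every $L$ it is closely shadowed by a periodic orbit.

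Following a $jn$-lap takes $2jnq^2$ iterations of $T$, in which $\varphi_k-k\psi_0$ advances by one turn. Hence
$$\varphi_k=L\,G(k/L)+O(1)$$
uniformly in $k$ and $L$, where $G$ is piecewise linear and $G'$ is the periodic step function equal to
$\psi_0+\pi/(jnq^2)$ on consecutive intervals of length $2jnq^2$, $j=1,2,3$. In particular, the rotation number is $\psi_0+O(1/n)$.

Suppose that for infinitely many $L$ the orbit is not lopsided. We may reduce $l$ modulo the period $12nq^2L$, so that $l/L$
has a limit point $t_0$. Dividing by $L$ and passing to the limit, we find that $G(t)+G(t_0-t)$ is constant, so $G'(t)=G'(t_0-t)$.
This is impossible, because the two sides run through three different values in opposite cyclic orders. $\;\;\Box$\\

{\em Proof of Theorem 2.} Item 1 is contained in Lemmas 2 and 3. For item 2, take the family $f_\mu$ of Lemma 2. Choose $\delta$ so
small that, for small $\mu$, the disc $\rho\leq2\delta$ lies in $U\cap V$ and in this disc
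\begin{equation}\label{tw}
\bar\varphi-\varphi\geq\psi_0+\mu .
\end{equation}
This is possible since $B>0$. Let $\kappa=[4\pi/(B\delta^2)]$. At $\mu=0$, an orbit with $\rho_0=\delta$ has $\rho_k=\delta+O(\delta^2)$
for $0\leq k\leq\kappa$, so $\varphi_\kappa-\varphi_0-\kappa\psi_0=4\pi+O(\delta)$. For $\rho_0=0$ this quantity vanishes.
We may therefore fix $\delta$, and then $\delta'\in(0,\delta)$ and a small $\mu_0>0$, such that for $|\mu|\leq\mu_0$
\begin{equation}\label{bar}
\begin{array}{ll}
\varphi_\kappa-\varphi_0>\kappa\psi_0+3\pi&\mbox{if }\rho_0=\delta,\\[2pt]
\varphi_\kappa-\varphi_0<\kappa\psi_0+\pi&\mbox{if }\rho_0\leq\delta' .
\end{array}
\end{equation}
If $\mu_0$ is small enough, Lemma 3 applied to $f_{-\mu_0}$ gives a map with a transverse cycle in the disc $\rho<\delta'$.
Join this map to $f_{-\mu_0}$ by the short path of Lemma 3, and go on along $f_\mu$ to $f_{\mu_0}$. Let $T_s$, $0\leq s\leq1$, be the corresponding
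maps $T$. The whole path lies in the prescribed neighbourhood of $f$, and (\ref{bar}) holds along it.

By Lemma 4, $T_0$ has a lopsided periodic orbit in the disc $\rho<\delta'$ whose angles $\varphi^0_k$ satisfy
$$\varphi^0_{k+N}=\varphi^0_k+2\pi w,\qquad 2\pi w/N<\psi_0+\mu_0,$$
where $N$ is the period and $w$ is an integer. Let $a_k$ be the integer part of $\varphi_k^0/\pi$. Consider the set of triples
$(s,\rho_0,\varphi_0)$ for which the orbit of $(\rho_0,\varphi_0)$ under $T_s$ satisfies $(\rho_N,\varphi_N)=(\rho_0,\varphi_0+2\pi w)$ and
\begin{equation}\label{box}
0\leq\rho_k\leq\delta,\qquad \pi a_k\leq\varphi_k\leq\pi(a_k+1)\qquad\mbox{for all }k .
\end{equation}
By periodicity these are finitely many conditions, and the set is compact. It contains a triple with $s=0$ and, by (\ref{tw}), none with $s=1$.
Take a triple with the largest value $s=s_*<1$.

For this triple $|\varphi_k-\varphi_k^0|\leq\pi$ for all $k$, so (\ref{sym}) fails. Hence the orbit is not symmetric, and $\rho_k>0$.
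Next, $\varphi_k\notin\pi\mathbb Z$, since an orbit through a fixed point of $h$ is symmetric. Finally, by the second line of (\ref{bar}),
$$\varphi_{k+\kappa}-\varphi_k\leq\varphi^0_{k+\kappa}-\varphi^0_k+2\pi<\kappa\psi_0+3\pi,$$
so $\rho_k\neq\delta$ by the first line. Thus all the inequalities (\ref{box}) are strict. If $1$ were not an eigenvalue of $DT_{s_*}^N$ on
this orbit, the implicit function theorem would continue it to some $s>s_*$ within (\ref{box}), contrary to the choice of $s_*$.
We conclude that $T=T_{s_*}$ has a non-symmetric periodic orbit in the disc $\rho<\delta$ with a multiplier on the unit circle.

Let $y$ be a point of this orbit and $N'$ its least period. As $hy$ is not on the orbit, (\ref{loc}) gives
$T_\Phi^{N'}=\Phi\circ T^{N'}$ near $y$ for every $\Phi$ supported close to $y$. So the variations of $\alpha=(T^{N'}y,\,DT^{N'}(y))$
span ${\mathbb R}^6$. By Lemma 1 we can keep $y$ periodic and multiply $DT^{N'}(y)$ by any number close to $1$.
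If the second multiplier has modulus at most $1$, a factor below $1$ makes the orbit a sink. Otherwise a factor above $1$ makes it a source.
Its image under $h$ is of the opposite type, and both orbits lie in $U$. $\;\;\Box$\\

We close with two remarks. First, the argument bypasses the wild hyperbolic sets of \cite{GLRT}. It does not reprove their existence,
and it does not decide the conjecture on degenerate resonances stated there.

Second, in \cite{GLRT} the domains of the analytic maps are not specified further, and small analytic perturbations are taken for granted.
Our convention enters only through Lemma 1, so Theorem 1 holds in every space of analytic reversible maps in which that lemma holds
and whose topology is finer than $C^1$. One example is the space of entire reversible maps of $M={\mathbb R}^2$, with $Q={\mathbb C}^2$.
There one takes the $X_i$ among the real shear and overshear fields \cite{AL}, which have entire flows and span the polynomial fields.

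If all maps are required to be holomorphic on the whole of an arbitrary $Q$, some assumption of this kind is unavoidable.
For $Q=\hat M=\{x_1^6+x_2^6+x_3^6=1\}$ such reversible maps are automorphisms of $Q$. There are only finitely many of them, as $Q$ is
Zariski open in a surface of general type \cite{KO}. When $g$ swaps two coordinates, the cyclic permutation of the coordinates is then
an isolated reversible map with a symmetric elliptic point and no sinks.

\end{document}
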